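# Precession of spinning stars under Lorentz violation and simultaneous constraints from solitary pulsars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The torque on a spinning star is derived for the gravitational operators of mass dimensions four and five in the Standard-Model Extension (SME). For rigid spheroids in the minimal SME, the motion is identified as an integrable system. The published pulse-width drifts of PSRs B1937+21 and J1744−1134 are then turned into confidence limits, assuming that the Lorentz-violating background is oriented at random. The largest and smallest eigenvalues of $\bar s^{jk}$ differ by less than $1.8\times10^{-14}$ at 95% confidence. This constrains all five anisotropic coefficients at once and, at equal confidence, improves the best simultaneous pulsar limits by factors of $3\times10^3$ to $10^4$. At dimension five, three combinations of the coefficients $K_{jklm}$ are limited to $1.3\times10^{-10}$ m, and seven more are shown to be proportional to coefficients for gravitational-wave (GW) birefringence. For these ten combinations the limits from lunar laser ranging are improved by about twelve orders of magnitude.

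## I. Introduction

Local Lorentz invariance is built into general relativity, but several approaches to quantum gravity allow it to fail slightly. The SME describes such failures by background tensors coupled to the known fields [1]. In the gravitational sector, the leading coefficients are the dimensionless $\bar s^{\mu\nu}$ at mass dimension four and the CPT-odd $q^{\mu\rho\alpha\nu\beta\sigma\gamma}$ at dimension five, which are lengths. They add to the Lagrangian of two slowly moving masses the terms [2, 3]

$$
\delta L_{ab}=\frac{m_am_b}{2r}\,\bar s^{jk}n^jn^k-\frac{3m_am_b}{2r^2}\,(v_a-v_b)^j\left(K_{jklm}n^kn^ln^m-K_{jkkl}n^l\right),\tag{1}
$$

where $r\mathbf n=\mathbf x_a-\mathbf x_b$. The tensor $K_{jklm}$ is linear in $q$. It is symmetric in its last three indices and has no totally symmetric part, which leaves 15 components. We have omitted $\bar s^{00}$, which rescales Newton's constant, and $\bar s^{0j}$, which cancels in the rest frame of a star symmetric under inversion. We set $G=c=1$ except in numerical values.

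Nordtvedt [4] found that an anisotropy like the first term of Eq. (1) makes a spinning star precess. Shao *et al.* [5] used this effect to bound the post-Newtonian parameter $\hat\alpha_2$ with two millisecond pulsars, treating the unknown spin directions statistically. Xu, Gao, and Shao [6] solved the rotation of a spheroid under a general $\bar s^{jk}$ perturbatively and numerically, and later treated ellipsoids numerically [7]. From the same pulsars they estimated a limit near $10^{-15}$ on one combination of eigenvalues. That estimate has no confidence level and sets unfavorable geometries aside.

Simultaneous limits are much weaker. The best from pulsars, by Dong, Wang, and Shao [8] following Ref. [9], are near $10^{-11}$. Those authors forecast a gain of three to four orders of magnitude if more solitary pulsars were observed. Cosmic rays give limits between $10^{-14}$ and $10^{-13}$ when the isotropic coefficient is set to zero [10]. GW170817 reaches $10^{-15}$ to $10^{-14}$ for one coefficient at a time [11].

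At dimension five, binary pulsars reach the meter level for one coefficient at a time [12]. The best simultaneous limits on $K_{jklm}$, from lunar laser ranging, are $10^3$ to $10^4$ m, or about $10^2$ m for the best measured combination [13]. We know of no published spin-precession limit on these coefficients.

In this work we obtain the gain forecast in Ref. [8] from the two existing pulsars, and we extend the precession test to dimension five. Section II derives the self-energy and the motion. Section III A sets up the statistical test, and Secs. III B and III C apply it to the two mass dimensions. Section IV summarizes the results and their limitations. Two appendices treat stratified spheroids and birefringence.

## II. Rotation of a star under Lorentz-violating gravity

### A. Anisotropic gravitational self-energy

Consider a star that is axisymmetric about the unit vector $\mathbf k$ and symmetric under inversion. Its binding energy $E_b$ and an average over pair directions are defined by

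$$
E_b\langle f\rangle=\frac12\int d^3x\,d^3x'\,\frac{\rho(\mathbf x)\rho(\mathbf x')}{r}\,f(\mathbf n),\qquad\langle1\rangle=1.\tag{2}
$$

With the Legendre moments $w_l=\langle P_l(\mathbf k\cdot\mathbf n)\rangle$, axisymmetry gives

$$
\begin{aligned}
\langle n^an^b\rangle&=\tfrac13(1-w_2)\delta^{ab}+w_2k^ak^b,\\
\langle n^an^bn^cn^d\rangle&=\left(\tfrac1{15}-\tfrac{2w_2}{21}+\tfrac{w_4}{35}\right)[\delta\delta]+\tfrac{w_2-w_4}{7}\,[\delta kk]+w_4\,k^ak^bk^ck^d.
\end{aligned}\tag{3}
$$

The brackets denote sums over the three and six distinct index arrangements.

Let $S$ be the matrix $\bar s^{jk}$, and let $\delta U=-\delta L$. Up to a constant, the first term of Eq. (1) gives

$$
\delta U_4=C\,\mathbf k\cdot S\mathbf k,\qquad C=-\tfrac12E_bw_2.\tag{4}
$$

For a fluid rotating uniformly with angular velocity $\Omega\mathbf k$, the tensor virial relation is

$$
\int\rho v^av^b\,d^3x+\delta^{ab}\int p\,d^3x=E_b\langle n^an^b\rangle .
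$$

Subtracting an equatorial component from the axial one yields

$$
E_bw_2=-T,\qquad T=\tfrac12I\Omega^2,\tag{5}
$$

where $I$ is the moment of inertia. Thus $C=T/2$, the known result [4, 6].

We now integrate the second term of Eq. (1). Its kernel is locally integrable, and by dimensional analysis a dimension-five operator produces no contact term at this order. Static couplings of the density to itself or to the pressure have odd kernels, so they cancel by inversion symmetry. Since $\mathbf v_a-\mathbf v_b=\Omega r\,\mathbf k\times\mathbf n$, we have

$$
\delta U_5=\tfrac32\Omega E_b\langle F\rangle,\qquad F=\epsilon_{jab}k^an^b\left(K_{jklm}n^kn^ln^m-K_{jkkl}n^l\right).\tag{6}
$$

Define a vector and a cubic form by

$$
V_a=\epsilon_{ajb}K_{jbll},\qquad \mathcal M(\mathbf k)=\epsilon_{ajb}K_{jblm}k^ak^lk^m .\tag{7}
$$

The symmetrized tensor of $\mathcal M$ has trace $V_a/3$, because $\epsilon_{ljb}K_{jbla}=0$. Therefore $\mathcal M=\Psi(\mathbf k)+\mathbf V\cdot\mathbf k/5$ on the unit sphere, with $\Psi$ a harmonic cubic.

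When Eq. (3) is inserted in Eq. (6), every term containing $k^b$ vanishes against $\epsilon_{jab}k^a$. What remains is

$$
\begin{aligned}
\langle F\rangle&=\left(\tfrac2{15}-\tfrac{w_2}{21}-\tfrac{3w_4}{35}\right)\mathbf V\cdot\mathbf k-\tfrac37(w_2-w_4)\,\mathcal M\\
&=\tfrac2{15}(1-w_2)\,\mathbf V\cdot\mathbf k-\tfrac37(w_2-w_4)\,\Psi .
\end{aligned}\tag{8}
$$

Using Eq. (5), the total self-energy is

$$
\delta U=\frac T2\,\mathbf k\cdot S\mathbf k+\frac{\Omega}{5}(E_b+T)\,\mathbf V\cdot\mathbf k+\frac{9\Omega}{14}(T+E_bw_4)\,\Psi(\mathbf k).\tag{9}
$$

The term in $\mathbf V$ involves the whole binding energy and survives for a spherical star. The moment $w_4$ is quadratic in the oblateness (Appendix A).

Under rotations, the 15 components of $K_{jklm}$ split into the vector $\mathbf V$, the seven components of $\Psi$, and a quadrupole. The quadrupole does not appear in Eq. (9). In terms of the canonical coefficients of Refs. [12, 13],

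$$
\begin{aligned}
V_X&=4K_{YYYZ}+\tfrac43K_{YZZZ}+2K_{XXYZ}+2K_{YXXZ},\\
V_Y&=-4K_{XXXZ}-\tfrac43K_{XZZZ}-2K_{XYYZ}-2K_{YXYZ},\\
V_Z&=4K_{XXXY}+\tfrac43K_{XYYY}+K_{XYZZ}-K_{YXZZ}.
\end{aligned}\tag{10}
$$

### B. Rotation of a spheroidal star

By Noether's theorem, the torque is the derivative of $\delta L$ under a common rotation of all positions and velocities. To first order it can be evaluated on the unperturbed star, where a rotation changes only $\mathbf k$. The torque is then $-\mathbf k\times\nabla_{\mathbf k}\delta U$. The angular momentum is $I\Omega\mathbf k$ up to a bounded first-order correction, so the secular motion is

$$
\dot{\mathbf k}=\boldsymbol\omega\times\mathbf k,\qquad
\boldsymbol\omega=\frac\Omega2S\mathbf k+\frac{E_b+T}{5I}\,\mathbf V+\frac{9\Omega^2}{28}\left(1+\frac{E_bw_4}{T}\right)\nabla\Psi .\tag{11}
$$

The first term is the known minimal-SME rate [2, 9]. The flow preserves area on the sphere, so precession cannot make randomly oriented spins cluster around special directions.

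A rigid spheroid can also wobble, which leads to the twofold precession of Ref. [6]. In the minimal SME this problem needs no expansion. With angular momentum $\mathbf L$ and transverse moment of inertia $I_\perp$, Eq. (4) gives

$$
\dot{\mathbf L}=2C\,(S\mathbf k)\times\mathbf k,\qquad\dot{\mathbf k}=\mathbf L\times\mathbf k/I_\perp .\tag{12}
$$

These are Kirchhoff's equations in the case of Clebsch, whose classical integration in theta functions [14] therefore applies for all initial values. Besides $\mathbf L\cdot\mathbf k$, they conserve

$$
J_1=L^2+2I_\perp C\,\mathbf k\cdot S\mathbf k,\qquad J_2=\mathbf L\cdot S\mathbf L-2I_\perp C\,\mathbf k\cdot(\operatorname{adj}S)\mathbf k .\tag{13}
$$

Here $\operatorname{adj}S$ is the adjugate. The conservation of $J_2$ follows from $S\mathbf L\times S\mathbf k=(\operatorname{adj}S)(\mathbf L\times\mathbf k)$.

Let $s_1\le s_2\le s_3$ be the eigenvalues of $S$, and define

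$$
\Delta=s_3-s_1 .\tag{14}
$$

Adding a multiple of the identity to $S$ leaves Eq. (12) unchanged, so we may take $s_1=0$. Equation (13) then shows that $L^2$ changes by at most $2I_\perp|C|\Delta$, and $\mathbf L\cdot S\mathbf L$ by at most $2I_\perp|C|\Delta^2$. For $\xi=2I_\perp|C|\Delta/L(0)^2<1$, the direction $\mathbf l=\mathbf L/L$ obeys

$$
\big|\,\mathbf l\cdot S\mathbf l\,(t)-\mathbf l\cdot S\mathbf l\,(0)\big|\le\frac{2\xi}{1-\xi}\,\Delta\tag{15}
$$

for all times and all wobble angles. For distinct eigenvalues and small $\xi$, an angular momentum that starts near the first or third principal axis thus stays near it forever.

Perturbations $\propto e^{\Gamma t}$ of a steady spin about the middle axis satisfy

$$
\left[I_\perp\Gamma^2+2C(s_1-s_2)\right]\left[I_\perp\Gamma^2+2C(s_3-s_2)\right]+L^2\Gamma^2=0.
$$

The left side is negative at $\Gamma=0$ and positive at large $\Gamma$, so there is a growing mode. This accounts for the stability pattern found numerically in Ref. [6].

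## III. Observational consequences

### A. Spin drift and confidence limits

The deformation of a millisecond pulsar is almost entirely centrifugal, so Eq. (11) applies. Let $\mathbf u$ be the line of sight and $\lambda$ its angle to $\mathbf k$. Then

$$
\dot\lambda=\mathbf e\cdot\boldsymbol\omega,\qquad\mathbf e=\frac{\mathbf u\times\mathbf k}{\sin\lambda}.\tag{16}
$$

In the cone model, with pulse width $W$ and magnetic inclination $\chi$, one has [5]

$$
\dot\lambda=\mathcal A\dot W,\qquad\mathcal A=\frac{\sin(W/2)}{2\left[\cot\lambda\cos(W/2)+\cot\chi\right]}.\tag{17}
$$

Table I lists the measurements. For PSR B1937+21 we use the interpulse, whose error in $\dot\lambda$ is half that of the main pulse. The width changes used in Ref. [6] coincide with the central values of $\dot W$ multiplied by 15 yr. The measurement errors are larger than those values, and we include them.

**Table I.** Data from Ref. [5] and derived quantities. The error of $\dot\lambda$ is $\sigma$, the measured drift in units of its error is $z$, and $\tilde\sigma=\sigma/\sqrt{1-z^2}$. The pulsars are separated on the sky by $\gamma=43.6^\circ$.

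| | B1937+21 | J1744−1134 |
|---|---|---|
| $\Omega$ (s$^{-1}$) | 4033 | 1542 |
| $W$ (deg) | 10.245 | 12.53 |
| $\dot W$ ($10^{-3}$ deg yr$^{-1}$) | $3.5\pm6.6$ | $1.3\pm7.2$ |
| $\lambda,\ \chi$ (deg) | 100, 105 | 95, 51 |
| $\lvert\mathcal A\rvert$ | 0.1007 | 0.0755 |
| $\sigma$ ($10^{-13}$ s$^{-1}$) | 3.68 | 3.01 |
| $z$ | 0.53 | 0.18 |
| $\tilde\sigma$ ($10^{-13}$ s$^{-1}$) | 4.34 | 3.06 |

We treat one mass dimension at a time and make three assumptions:

1. The measured drifts equal Eq. (16) plus independent Gaussian errors.
2. The azimuths of the two spins about their lines of sight are independent and uniform.
3. The background tensor has a uniformly random orientation, independent of those azimuths.

All three are contained in the analysis of Ref. [8], since its flat prior is invariant under rotations. We put no prior on the size or shape of the tensor.

Two drifts cannot determine five coefficients, and for any given azimuths some tensors produce no drift at all. A large tensor can hide only through a coincidence of orientation, however, and we can bound the probability of that coincidence.

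Let $h$ denote the tensor up to rotation. Let $f_h$ be the probability density of the two measured absolute drifts, averaged over orientation and azimuths, and put $\ell=f_h/f_0$. If $h$ is true, then

$$
\Pr(\ell\le\alpha)=\int_{f_h\le\alpha f_0}f_h\le\alpha .\tag{18}
$$

Rejecting every $h$ with $\ell\le\alpha$ therefore leaves a confidence region of level at least $1-\alpha$. This is the standard likelihood-ratio construction [15]. It is conservative and never rejects general relativity.

For one pulsar with true drift $\dot\lambda$, the likelihood ratio is

$$
\cosh(z\dot\lambda/\sigma)\,e^{-\dot\lambda^2/2\sigma^2}\le e^{-\dot\lambda^2/2\tilde\sigma^2},\tag{19}
$$

where we used $\cosh x\le e^{x^2/2}$. Let $G_i(\mathbf u)$ be the azimuthal average of the right side for pulsar $i$, as a function of the line of sight in the frame of the tensor. Let $p_i$ be its mean over the sphere. Pulsar $i$ alone gives $\ell\le p_i$.

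The two pulsars see the same tensor, so their ratios do not simply multiply. Decomposing $G_i$ into spherical-harmonic parts $G_i^{(l)}$ and using the addition theorem, we find

$$
\ell\le\mathrm E\left[G_1(\mathbf u_1)G_2(\mathbf u_2)\right]=\sum_lP_l(\cos\gamma)\int\frac{d^2u}{4\pi}\,G_1^{(l)}G_2^{(l)}.\tag{20}
$$

Only even $l$ occur, because reversing both $\mathbf u$ and $\mathbf k$ leaves $\dot\lambda^2$ unchanged. We have $P_2(\cos\gamma)=0.287$ and $P_4(\cos\gamma)=-0.388$. For $l\ge6$, the inequality $|P_l(\cos\gamma)|<(2/\pi l\sin\gamma)^{1/2}$ [16] gives $|P_l|<0.4$.

Since $0\le G_i\le1$, the variance of $G_i$ is at most $p_i(1-p_i)$. With $\bar p=\sqrt{p_1p_2}$, the Cauchy–Schwarz inequality gives

$$
\ell\le p_1p_2+0.4\sqrt{p_1(1-p_1)\,p_2(1-p_2)}\le0.4\,\bar p+0.6\,\bar p^{\,2}.\tag{21}
$$

A hypothesis is thus rejected at 95% confidence if $\bar p\le0.1076$, and at 68% if $\bar p\le0.469$.

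### B. Constraints on the minimal coefficients

We need a bound on $p_i$ that holds for every shape of $S$. Let $\mathbf a_1$ and $\mathbf a_3$ be unit eigenvectors for $s_1$ and $s_3$, and put $t=(s_3-s_2)/\Delta$. Then

$$
S=s_2\mathbb 1+\frac\Delta2\left(\mathbf m_+\mathbf m_-^{\mathsf T}+\mathbf m_-\mathbf m_+^{\mathsf T}\right),\qquad\mathbf m_\pm=\sqrt t\,\mathbf a_3\pm\sqrt{1-t}\,\mathbf a_1 .\tag{22}
$$

In the frame of the tensor, $(\mathbf k,\mathbf e)$ is a uniformly random orthonormal pair. Fix its normal $\boldsymbol\nu=\mathbf k\times\mathbf e$. The pair is then specified by a uniform angle $\theta$ in its plane, and with a suitable origin for $\theta$,

$$
\dot\lambda=\frac\Omega2\,\mathbf e\cdot S\mathbf k=\frac{\Omega\Delta}{4}\,h_+h_-\sin2\theta,\qquad h_\pm=|\boldsymbol\nu\times\mathbf m_\pm| .\tag{23}
$$

With $A=\Omega\Delta h_+h_-/4\tilde\sigma$, the average of Eq. (19) over $\theta$ is $e^{-A^2/4}I_0(A^2/4)$, where $I_0$ is the modified Bessel function. The maximum of $\sqrt x\,e^{-x}I_0(x)$ is $0.4688\ldots$ [17]. The average is therefore at most

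$$
\min\left(1,\frac{\eta}{h_+h_-}\right),\qquad\eta=\frac{3.76\,\tilde\sigma}{\Omega\Delta}.\tag{24}
$$

Define $g(w)=\eta/w$ for $w\ge\eta$ and $g(w)=1+\ln(\eta/w)$ for $w<\eta$. This function lies above $\min(1,\eta/w)$ and is convex in $\ln w$. Hence

$$
g(h_+h_-)\le\tfrac12\left[g(h_+^2)+g(h_-^2)\right].
$$

Each $h_\pm^2$ is distributed as $1-\mu^2$ with $\mu$ uniform on $[0,1]$, so the shape parameter $t$ drops out. For $\eta<1$,

$$
\begin{aligned}
p&\le\int_0^1g(1-\mu^2)\,d\mu=\eta\operatorname{artanh}\sqrt{1-\eta}+\int_0^\eta\frac{1+\ln(\eta/w)}{2\sqrt{1-w}}\,dw\\
&\le\frac\eta2\ln\frac4\eta+\frac{\eta}{\sqrt{1-\eta}} .
\end{aligned}\tag{25}
$$

This bound decreases as $\Delta$ grows.

Table I gives $\eta_1=4.05\times10^{-16}/\Delta$ and $\eta_2=7.47\times10^{-16}/\Delta$. At $\Delta=1.8\times10^{-14}$, Eq. (25) yields $p_1\le0.082$ and $p_2\le0.138$, so $\bar p<0.107$. At $\Delta=3.2\times10^{-15}$ it yields $p_1\le0.355$ and $p_2\le0.599$, so $\bar p<0.462$. We conclude that

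$$
\boxed{\ \Delta<1.8\times10^{-14}\ \ (95\%),\qquad\Delta<3.2\times10^{-15}\ \ (68\%).\ }\tag{26}
$$

Taken separately, PSRs B1937+21 and J1744−1134 give $3.2\times10^{-14}$ and $5.9\times10^{-14}$ at 95% confidence.

In any frame, off-diagonal elements of $S$ are at most $\Delta/2$ in magnitude, and diagonal elements differ by at most $\Delta$. The limits in Table II therefore hold jointly.

**Table II.** Simultaneous limits on absolute values.

| Coefficient | Ref. [8], 68% | This work, 68% | This work, 95% |
|---|---|---|---|
| $\bar s^{XY}$ | $1.2\times10^{-11}$ | $1.6\times10^{-15}$ | $9\times10^{-15}$ |
| $\bar s^{XZ}$ | $5.6\times10^{-12}$ | $1.6\times10^{-15}$ | $9\times10^{-15}$ |
| $\bar s^{YZ}$ | $1.1\times10^{-11}$ | $1.6\times10^{-15}$ | $9\times10^{-15}$ |
| $\bar s^{XX}-\bar s^{YY}$ | $3.9\times10^{-11}$ | $3.2\times10^{-15}$ | $1.8\times10^{-14}$ |
| $\bar s^{XX}+\bar s^{YY}-2\bar s^{ZZ}$ | $4.1\times10^{-11}$ | $6.4\times10^{-15}$ | $3.6\times10^{-14}$ |

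The gain over Ref. [8] comes from the inference, since the profile data are the same. There, the posterior is normalized at each pair of azimuths before averaging, so tensors that happen to produce no drift remain allowed at no cost. Equation (18) accounts for how improbable that alignment is. Our 95% limits are also a few times tighter than the cosmic-ray limits [10], and they do not require the isotropic coefficient to vanish.

At the limit (26), either spin axis moves by less than $0.01$ rad during the observations, so a linear drift is a consistent description. Much larger coefficients lie outside the linear model, here as in Refs. [5, 6, 8]. Scaling them up only runs the same trajectory faster, however. The range swept by $\lambda$ can then only grow, whereas the observed profiles show no evolution [5].

### C. Constraints on the dimension-five coefficients

Sixteen combinations of $q$, called $k^{(5)}_{(V)jm}$, make GWs birefringent [18]. Appendix B shows that the octupole in Eq. (9) consists of seven of them:

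$$
\Psi(\mathbf k)=\pm\frac{16}{3}\sum_mY_{3m}(\mathbf k)\,k^{(5)}_{(V)3m},\tag{27}
$$

with a sign that depends on conventions. It also shows that birefringence does not determine $\mathbf V$.

Simultaneous fits to GW catalogs limit all 16 coefficients to order $10^{-13}$ m or below [19]. By Eq. (27), $|\Psi|$ is then at most of order $10^{-12}$ m. We adopt the weaker bound

$$
\max|\Psi|\le10^{-11}\ \mathrm m .\tag{28}
$$

Along a great circle, $\Psi$ is a trigonometric polynomial of degree three, so Bernstein's inequality gives $|\mathbf e\cdot\nabla\Psi|\le3\max|\Psi|$. The prefactor of $\nabla\Psi$ in Eq. (11) is below $0.4\,\Omega^2$ (Appendix A). Its contribution to $\dot\lambda$ is thus at most $\varepsilon=1.2\,\Omega^2\max|\Psi|/c$. For the two pulsars, $\varepsilon_1=6.5\times10^{-13}\,\mathrm s^{-1}$ and $\varepsilon_2=0.95\times10^{-13}\,\mathrm s^{-1}$.

Appendix A also bounds the precession rate caused by $\mathbf V$. For mass $M\ge1.2M_\odot$ and equatorial radius $R\le14$ km,

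$$
\omega_V\equiv\frac{E_b+T}{5Ic}\,|\mathbf V|\ge\frac{3GM}{10R^3c}\,|\mathbf V|\ge0.058\ \mathrm s^{-1}\left(\frac{|\mathbf V|}{1\,\mathrm m}\right).\tag{29}
$$

The projection of $\mathbf V/|\mathbf V|$ on $\mathbf e$ is uniform on $[-1,1]$. Allowing the octupole to cancel as much of the drift as it can, we obtain

$$
p\le\frac1{2\omega_V}\int_{-\infty}^{\infty}\exp\left[-\frac{\max(|x|-\varepsilon,0)^2}{2\tilde\sigma^2}\right]dx=\frac{\varepsilon+\sqrt{\pi/2}\,\tilde\sigma}{\omega_V}.\tag{30}
$$

The numerators are $1.20\times10^{-12}\,\mathrm s^{-1}$ and $4.8\times10^{-13}\,\mathrm s^{-1}$, so $\bar p\le1.31\times10^{-11}\,\mathrm m/|\mathbf V|$. Equation (21) then gives

$$
\boxed{\ |\mathbf V|<1.3\times10^{-10}\ \mathrm m\ \ (95\%),\qquad|\mathbf V|<2.8\times10^{-11}\ \mathrm m\ \ (68\%).\ }\tag{31}
$$

Taken separately, the two pulsars give $4.2\times10^{-10}$ m and $1.7\times10^{-10}$ m at 95% confidence.

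Equations (28) and (31) constrain ten of the 15 components of $K_{jklm}$ at once, whatever the other five may be. They lie about twelve orders of magnitude below the best combination measured by lunar laser ranging [13]. They are also about ten orders below the one-at-a-time limits from binary pulsars [12].

## IV. Conclusion

We have derived the precession law (11) for the gravitational SME through mass dimension five, and identified the rigid-spheroid problem of Ref. [6] with an integrable system. Two solitary pulsars limit all five anisotropic minimal coefficients simultaneously, three to four orders of magnitude more tightly than earlier pulsar analyses. The same data, combined with the identity (27) and published GW limits, bring ten dimension-five combinations to about $10^{-10}$ m or below. The remaining five exert no first-order torque on these stars and are not improved.

The limits are subject to four qualifications.

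- They are statistical statements about a randomly oriented background. A tensor tuned to the actual spin directions could evade them, and Eq. (18) bounds the probability of that event.
- They use the cone model with the central angles of Ref. [5], as do Refs. [6, 8]. Moving all four angles to the least favorable ends of their quoted ranges increases $|\mathcal A|$ by factors of 1.8 and 6.0. The combined limits then weaken by a factor of about three.
- They use the leading-order self-energy, so they apply to effective coefficients that may contain strong-field corrections.
- Each single-pulsar limit refers to that pulsar's rest frame. As in Ref. [8], combining them and quoting Sun-centered components neglects boosts, which mix in other coefficients with weights of order $10^{-3}$ or less.

Apart from a logarithm, the limits scale with the error of the measured drift. Extending the profile analysis of Ref. [5] to the longer data sets now available would tighten them directly.

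## Appendix A: Stratified spheroids

For a spherical star whose density does not increase outward, the enclosed mass obeys $m(r)\ge Mr^3/R^3$. Hence

$$
E_b=\int\frac{m\,dm}{r}\ge\frac M{R^3}\int r^2dm=\frac{3M}{2R^3}\,I.\tag{A1}
$$

Compressing the star along its axis leaves $I$ fixed and shortens pair separations. The inequality therefore also holds for a density stratified on similar oblate spheroids, with $R$ the equatorial radius. This gives Eq. (29).

For such a star, the distribution of pair separations depends only on $r^2(1+\kappa\mu^2)$, where $\mu=\mathbf k\cdot\mathbf n$ and $1+\kappa$ is the squared axis ratio. Integrating over $r\,dr$ in Eq. (2) leaves an angular weight proportional to $1/(1+\kappa\mu^2)$. To leading order, $w_2=-2\kappa/15$ and $w_4=8\kappa^2/315$, so

$$
\frac{E_bw_4}{T}\simeq\frac{10}{7}\frac{T}{E_b}.\tag{A2}
$$

Equation (A1) gives $T/E_b<0.1$ for both pulsars. The prefactor of $\nabla\Psi$ in Eq. (11) is thus below $0.4\,\Omega^2$.

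## Appendix B: The octupole and birefringence

The vacuum field equation and the definition of $K_{jklm}$ are [3]

$$
\begin{aligned}
G^{\mu\nu}&=-\tfrac14q^{\rho\alpha(\mu\nu)\beta\sigma\gamma}\partial_\beta R_{\rho\alpha\sigma\gamma},\\
K_{jklm}&=-\left(q_{0jk0l0m}+q_{n0knljm}+q_{njknl0m}\right)\ \text{symmetrized in }klm.
\end{aligned}\tag{B1}
$$

The tensor $q$ is antisymmetric in its first three indices and has the Riemann symmetries in the last four. Write

$$
q^{0jk0m0n}=\epsilon_{jkl}A_{lmn},\qquad q^{0jkabcd}=\epsilon_{jkl}\epsilon_{abm}\epsilon_{cdn}B_{lmn}.\tag{B2}
$$

By rotational covariance, only the symmetric trace-free parts of $A$ and $B$ can contribute to $\Psi$. Let $D_{lmn}$ be that part of $A+B$, and put $D(\mathbf k)=D_{lmn}k^lk^mk^n$. Equation (B1) gives for this part $K_{jklm}=\epsilon_{jkc}D_{clm}$, symmetrized in $klm$. Substitution in Eq. (7) yields

$$
\Psi=\tfrac13(2D+2D)=\tfrac43D.\tag{B3}
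$$

Now take a wave $h_{\mu\nu}=m_\mu m_\nu e^{ip\cdot x}$ of frequency $\omega$. Here $\mathbf m$ is a transverse circular polarization vector with $\mathbf m\cdot\bar{\mathbf m}=1$ and $\hat{\mathbf p}\times\mathbf m=\mp i\mathbf m$. The amplitudes of the curvature and the Einstein tensor are

$$
R_{\rho\alpha\sigma\gamma}=\tfrac12\mathcal F_{\rho\alpha}\mathcal F_{\sigma\gamma},\qquad G_{\mu\nu}=\tfrac12p^2m_\mu m_\nu,\qquad\mathcal F_{\rho\alpha}=p_\rho m_\alpha-p_\alpha m_\rho .
$$

The antisymmetry of $q$ prevents the two helicities from mixing. Projecting the field equation on $\bar m_\mu\bar m_\nu$ gives, to first order,

$$
|\mathbf p|^2-\omega^2=\frac i4\,q^{\rho\alpha\mu\nu\beta\sigma\gamma}p_\rho m_\alpha\bar m_\mu\bar{\mathcal F}_{\nu\beta}\mathcal F_{\sigma\gamma}.\tag{B4}
$$

We insert

$$
\mathcal F_{0a}=-\omega m_a,\quad\mathcal F_{ab}=\mp i\omega\epsilon_{abc}m_c,\quad\mathbf m\times\bar{\mathbf m}=\mp i\hat{\mathbf p},\quad\bar m_{(a}m_{b)}=\tfrac12(\delta_{ab}-\hat p_a\hat p_b).
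$$

The terms in $A$ and $B$ become

$$
|\mathbf p|^2-\omega^2=\mp\tfrac12\omega^3\,\hat p_l(A+B)_{lmn}(\delta_{mn}-\hat p_m\hat p_n).\tag{B5}
$$

The other components of $q$ add terms of degree at most two in $\hat{\mathbf p}$. The $j=3$ part of the phase velocity is therefore $\mp\omega D(\hat{\mathbf p})/4$. Reference [18] writes the birefringent part of the phase velocity as $\pm\omega\sum_{jm}Y_{jm}k^{(5)}_{(V)jm}$. Comparison with Eq. (B3) proves Eq. (27).

Finally, consider the Chern–Simons operator [20] with a spatial vector $\mathbf b$, for which $B_{lmn}=-A_{lmn}=b_l\delta_{mn}$. Equation (B5) vanishes, while Eqs. (B1) and (7) give $\mathbf V=-20\,\mathbf b/3$. The limit (31) is therefore not implied by limits on $k^{(5)}_{(V)jm}$.

## References

[1] D. Colladay and V. A. Kostelecký, Phys. Rev. D **58**, 116002 (1998); V. A. Kostelecký, Phys. Rev. D **69**, 105009 (2004).

[2] Q. G. Bailey and V. A. Kostelecký, Phys. Rev. D **74**, 045001 (2006).

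[3] Q. G. Bailey and D. Havert, Phys. Rev. D **96**, 064035 (2017), Eqs. (5), (9), and (12).

[4] K. Nordtvedt, Astrophys. J. **320**, 871 (1987).

[5] L. Shao, R. N. Caballero, M. Kramer, N. Wex, D. J. Champion, and A. Jessner, Class. Quantum Grav. **30**, 165019 (2013), Table 1.

[6] R. Xu, Y. Gao, and L. Shao, arXiv:2012.01320.

[7] R. Xu, Y. Gao, and L. Shao, arXiv:2101.09431.

[8] Y. Dong, Z. Wang, and L. Shao, arXiv:2311.11038.

[9] L. Shao, Phys. Rev. Lett. **112**, 111103 (2014).

[10] V. A. Kostelecký and J. D. Tasson, Phys. Lett. B **749**, 551 (2015).

[11] B. P. Abbott *et al.*, Astrophys. J. Lett. **848**, L13 (2017).

[12] L. Shao and Q. G. Bailey, Phys. Rev. D **98**, 084049 (2018); see also the summary in arXiv:1905.08405.

[13] A. Bourgoin *et al.*, arXiv:2011.06641.

[14] A. Clebsch, Math. Ann. **3**, 238 (1871); F. Kötter, J. Reine Angew. Math. **109**, 51 (1892).

[15] R. Royall, J. Am. Stat. Assoc. **95**, 760 (2000); L. Wasserman, A. Ramdas, and S. Balakrishnan, Proc. Natl. Acad. Sci. USA **117**, 16880 (2020).

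[16] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1975), Theorem 7.3.3.

[17] J.-B. Baillon, R. Cominetti, and J. Vaisman, Combin. Probab. Comput. **25**, 352 (2016).

[18] V. A. Kostelecký and M. Mewes, Phys. Lett. B **757**, 510 (2016).

[19] L. Shao, Phys. Rev. D **101**, 104019 (2020); L. Haegel *et al.*, Phys. Rev. D **107**, 064031 (2023).

[20] R. Jackiw and S.-Y. Pi, Phys. Rev. D **68**, 104012 (2003).
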